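\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\title{The proportion of bits needed to reconstruct\\
an RSA key by branching and pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an unconditional analysis of the Heninger--Shacham algorithm, which
reconstructs an RSA key from a random proportion $\delta$ of its bits. When
the bits come from the two primes, we show that the threshold for a search
tree of polynomial size is $\delta=1/2$, and that the threshold for linear
expected size is $\delta=2-\sqrt2$. When they come from the five usual
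components of the private key, we show that $23\%$ of the bits suffice for
every fixed public exponent. Earlier analyses were heuristic.
\end{abstract}

\section{Introduction}

An RSA modulus is a product $N=pq$ of two primes, which we choose
independently and uniformly from the primes in $[2^{n-1},2^n)$. Fix
$0<\delta<1$, and suppose that each bit of $p$ and of $q$ is revealed,
independently, with probability $\delta$. We call an odd residue $p'$ modulo
$2^i$ a \emph{candidate of level $i$} if $p'$ and $q'=N/p' \bmod 2^i$ agree
with all the revealed bits of $p$ and $q$ in positions $0,\ldots,i-1$. The
candidates form a tree in which each node has at most two children, and $p$
is a candidate of level $n$. Let $Z_i$ be the number of candidates of level
$i$, and put
\[ Z=Z_1+\cdots+Z_n. \]
By listing the candidates level by level, one factors $N$ in time
$n^{O(1)}Z$. Our aim is to find out how large $Z$ is.

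This algorithm is due to Heninger and Shacham~\cite{HS}, who designed it for
the cold boot attacks of~\cite{Hal}. Their analysis rests on a conjecture,
according to which the bits produced by an incorrect candidate behave like
random bits. The incorrect candidates then form a branching process with
mean offspring $(2-\delta)^2/2$, which is subcritical for $\delta>2-\sqrt2$.
Assumptions of this kind also underlie the later work~\cite{HMM,PPS,KSI},
and we know of no analysis that does without them. (Coppersmith's
theorem~\cite{Cop} is unconditional, but it requires the known bits to be
consecutive.)

We prove that the branching process predicts the expected size correctly:

\begin{thm}\label{mean}
If $\delta>2-\sqrt2$, then as $n\to\infty$ we have
\[ \E Z\sim \frac{\delta^2}{4\delta-\delta^2-2}\,n. \]
If $\delta<2-\sqrt2$, then $\E Z\ge 2^{\eta n}$ for some $\eta>0$ and all
large $n$.
\end{thm}

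Here $2-\sqrt2\approx0.586$. For $\delta=3/5$, $2/3$ and $3/4$, the expected
number of candidates per level tends to $9$, $2$ and $9/7$. The typical size
of the tree has a lower threshold:

\begin{thm}\label{two}
If $\delta>1/2$, then for each $A>0$ there is a constant $C$ such that
$\PP(Z>n^C)\le n^{-A}$ for all large $n$. If $\delta<1/2$, then
$\PP(Z<2^{\eta n})\le 2^{-\eta n}$ for some $\eta>0$ and all large $n$.
\end{thm}

A stored private key contains more than the two primes. Fix an odd public
exponent $e\ge3$, and condition on $\gcd(e,(p-1)(q-1))=1$. The \emph{full
key} is $(p,q,d,d_p,d_q)$, where $d,d_p,d_q$ are the inverses of $e$ modulo
$(p-1)(q-1)$, $p-1$ and $q-1$, written with $2n$, $n$ and $n$ bits. Thus
\begin{equation}\label{key}
ed=1+k(N-p-q+1),\quad ed_p=1+k_p(p-1),\quad ed_q=1+k_q(q-1),
\end{equation}
with $0<k,k_p,k_q<e$. We may treat the triple $(k,k_p,k_q)$ as known, since
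the finitely many possibilities can be tried in parallel. Write $v$ for the
$2$-adic valuation. By~\eqref{key}, a residue $p'$ modulo $2^i$ determines
values of $d,d_p,d_q$ modulo $2^{i+v(k)}$, $2^{i+v(k_p)}$, $2^{i+v(k_q)}$.
As in~\cite{HS}, we now call $p'$ a candidate only if these values also
agree with the revealed bits.

\begin{thm}\label{five}
Suppose that each bit of the full key is revealed independently with
probability $\delta$.
\begin{enumerate}
\item[(a)] If $\delta\ge0.23$, then for every $e$ and $A$ there is a
constant $C$ such that $\PP(Z>n^C)\le n^{-A}$ for all large $n$.
\item[(b)] If $\delta>1/5$ and $\varepsilon>0$, then for every sufficiently
large prime $e$ there is a constant $C$ such that $\PP(Z>n^C)\le\varepsilon$
for all large $n$.
\item[(c)] For every $e$ there is $\delta_e>1/5$ such that, if
$\delta<\delta_e$, then $\PP(Z<2^{\eta n})\le2^{-\eta n}$ for some $\eta>0$
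and all large $n$.
\end{enumerate}
\end{thm}

Heninger and Shacham obtained polynomial time, subject to their conjecture,
for $\delta\ge0.27$. Part~(a) removes the conjecture and lowers the
constant. The values $1/2$ and $1/5$ are the capacity bounds of Paterson,
Polychroniadou and Sibborn~\cite{PPS}. Parts~(b) and~(c) show that the
algorithm approaches the second bound as $e$ grows, but reaches it for no
fixed $e$. We do not optimize the exponents $C$, and for the full key we
make no claim about $\E Z$.

The proofs use the fact, familiar from Hensel's lemma, that the equation
$p'q'=N$ becomes linear modulo $2^{2j}$ once $p'\equiv p\pmod{2^j}$. A
branch that leaves the correct path at level $j$ can therefore be analysed
exactly as far as level $2j$. The difficulty is to follow it further. For
Theorem~\ref{mean} we derive a recursion in the level, whose error term we
bound by Fourier analysis. For Theorems~\ref{two} and~\ref{five} we adopt
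the coding viewpoint of~\cite{PPS}, and use Gallager's method~\cite{Gal} to
analyse an auxiliary decoder that needs only the linear range. The success
of this decoder forces the tree to be small.

Section~\ref{sec:count} collects some facts about bits of $2$-adic integers.
Theorem~\ref{mean} is proved in Section~\ref{sec:mean}, and
Theorems~\ref{two} and~\ref{five} in Section~\ref{sec:typ}. In
Section~\ref{sec:noise} we extend the results to keys whose bits are
observed with errors.

\section{Some counting modulo powers of $2$}\label{sec:count}

We write $\psi(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\log$ for the logarithm to
base $2$. Implied constants may depend on $e$ and on the law by which bits
are observed, unless we say otherwise.

\subsection{The $2$-adic model}

Let $k^*,k_p^*,k_q^*$ be the odd parts of $k,k_p,k_q$, and put
\[ z_1=p,\quad z_2=q,\quad z_3=\lfloor d/2^{v(k)}\rfloor,\quad
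z_4=\lfloor d_p/2^{v(k_p)}\rfloor,\quad z_5=\lfloor d_q/2^{v(k_q)}\rfloor.\]
By~\eqref{key}, the discarded low bits depend only on $e$ and the triple.
Hence
\begin{equation}\label{z}
ez_3=k^*(N-p-q)+g_3,\qquad ez_4=k_p^*p+g_4,\qquad ez_5=k_q^*q+g_5,
\end{equation}
where the integers $g_r$ depend only on $e$ and the triple. We observe bits
of $z_1,\ldots,z_m$, with $m=2$ or $m=5$. For $m=2$ we set $e=1$ and ignore
the triple. Given $N$ modulo $2^i$, a residue $p'$ determines
$z_1',\ldots,z_m'$ modulo $2^i$, and it is a candidate exactly when these
agree with the revealed bits.

In the \emph{$2$-adic model} we fix the triple, choose $p,q\in\Z_2^\times$
independently according to Haar measure, put $N=pq$, and define the $z_r$
by~\eqref{z}. Each bit of $z_1,\ldots,z_m$ is revealed with probability
$\delta$. For an actual key this rule applies in all positions below
$n_0=n-\lceil\log e\rceil$, and $Z_i\le 2eZ_{n_0}$ for $n_0\le i\le n$.

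\begin{lem}\label{transfer}
Let $\Phi\ge0$ depend on the triple, on $p,q$ modulo $2^n$, and on the
observations in positions below $n_0$. The mean of $\Phi$ for a random key
is at most $O(n^2)$ times the largest of its means in the $2$-adic models.
\end{lem}

\begin{proof}
By the prime number theorem for arithmetic progressions there are
$\gg2^n/n$ admissible primes. So each pair $(p,q)$ has probability
$O(n^24^{-n})$. Now sum over the finitely many triples.
\end{proof}

From now on, probabilities refer to the $2$-adic model unless we mention
primes or random keys.

\subsection{Windows}

For $z\in\Z_2$, let $z[j,L]\in\Z/2^L\Z$ be the number formed by the bits of
$z$ in positions $j,\ldots,j+L-1$. Put $\alpha=k_p^*/e$, $\beta=k_q^*/e$ and
$\gamma=-k^*/e$, which are $2$-adic units. Let $M\colon\Z_2^2\to\Z_2^m$ be
given by the first $m$ coordinates of
\[ (x,y)\longmapsto(x,\ y,\ \gamma(x+y),\ \alpha x,\ \beta y). \]

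\begin{lem}\label{window}
Let $P=p[j,L]$, $Q=q[j,L]$, $R=N[j,L]$ and $c=(z_r[j,L])_{r\le m}$.
\begin{enumerate}
\item[(a)] If $m=2$ then $c=M(P,Q)$. If $m=5$ then
\[ c=M(P,Q)+(0,0,-\gamma R,0,0)+\kappa/e, \]
where $\kappa$ lies in a finite set $\cK\subset\Z^5$ depending only on $e$.
\item[(b)] Let $L\le j$ and $s=-q/p\bmod 2^L$. The residue
$p'=p+2^j\Delta$ modulo $2^{j+L}$ gives strings $z_r'\equiv z_r\pmod{2^j}$
whose vector of windows is $c+M(\Delta,s\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(a), write each of $p,q,N,z_r$ as an integer in $[0,2^j)$ plus a
multiple of $2^j$, substitute in~\eqref{z}, and divide by $2^j$. The low
parts and $g_r$ contribute an integer $\kappa_r$ with
$|\kappa_r|\le4e+|g_r|$. For~(b), we have
$(p+2^j\Delta)(q+2^js\Delta)\equiv N\pmod{2^{j+L}}$ because $2j\ge j+L$.
This identifies $q'$, and~\eqref{z} gives the other coordinates.
\end{proof}

\subsection{The middle bits of a product}

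\begin{lem}\label{fejer}
A random vector $x\in(\R/\Z)^r$ lies in a given cube of side $2^{-L}$ with
probability at most
\[ (3\cdot2^{-L})^r\sum_{a\in\Z^r,\ \|a\|_\infty<2^L}|\E\,\psi(a\cdot x)|. \]
\end{lem}

\begin{proof}
The Fej\'er kernel $\sum_{|a|<2^L}(1-|a|2^{-L})\psi(ax)$ is nonnegative, and
is at least $(4/\pi^2)2^L>2^L/3$ for $|x|\le2^{-L-1}$. Take the mean of a
product of $r$ translates of it.
\end{proof}

\begin{lem}\label{middle}
Let $j\ge4L$. Given $p$ and $q$ modulo $2^L$ and the windows $p[j,L]$ and
$q[j,L]$, the window $N[j,L]$ takes each value with probability at most
$9\cdot2^{-L}$.
\end{lem}

\begin{proof}
Put $\ell=j-L\ge3L$. The bits of $p$ and $q$ in positions $L,\ldots,j-1$
form independent uniform integers $X,Y\in[0,2^\ell)$. We have
\[ \psi(aN/2^{j+L})=b(X)\,b'(Y)\,\psi(aXY/2^\ell) \]
for some functions $b,b'$ of modulus $1$. For $0<|a|<2^L$, orthogonality
shows that the matrix $(\psi(aXY/2^\ell))_{X,Y}$ has operator norm
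$2^{(\ell+v(a))/2}$. Hence
$|\E\,\psi(aN/2^{j+L})|\le2^{(v(a)-\ell)/2}\le2^{-L}$. Prescribing $N[j,L]$
confines $N/2^{j+L}$ modulo $1$ to an interval of length $2^{-L}$, so
Lemma~\ref{fejer} applies.
\end{proof}

\section{Proof of Theorem~\ref{mean}}\label{sec:mean}

\subsection{Outline of the proof}

In this section $m=2$. Put $\theta=1-\delta$ and $\lambda=(1+\theta)^2/2$,
so that $\lambda<1$ exactly when $\delta>2-\sqrt2$. For $1\le j<i$, let
$T_j(i)$ be the expected number of candidates $p'$ of level $i$ with
$v(p'-p)=j$. Then $\E Z_i=1+\sum_jT_j(i)$. We compute $T_j(i)$ for $i\le2j$,
estimate it for $i>2j$, and then pass from the $2$-adic model to primes.

\subsection{Preliminaries}

Let $D_i(x,x')$ be the number of positions below $i$ in which the bits of
$x$ and $x'$ differ. For odd $u$ put
\[ f_i(u)=\E_{x\text{ odd}}\ \theta^{D_i(x,ux)}. \]
Replacing $x$ by $ux$ shows that $f_i(u^{-1})=f_i(u)$. The residue $p'=up$
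has $q'=u^{-1}q$, and it is a candidate when no position of disagreement is
revealed. As $p$ and $q$ are independent, we obtain
\begin{equation}\label{energy}
T_j(i)=\sum_{u\bmod2^i,\ v(u-1)=j}f_i(u)^2.
\end{equation}

\subsection{Short branches: computation of $T_j(i)$ for $i\le2j$}

\begin{lem}\label{short}
If $j<i\le2j$, then $T_j(i)=\theta^2\lambda^{i-j-1}$.
\end{lem}

\begin{proof}
Put $t=i-j$ and $u=1+2^jb$ with $b$ odd. Then $(ux)[j,t]=x[j,t]+bx$. Since
$t\le j$, the residue $bx$ modulo $2^t$ is independent of $x[j,t]$, and it
is uniform among the odd residues. So $x$ and $ux$ differ in position $j$,
and they differ independently with probability $1/2$ in each of the next
$t-1$ positions. Thus $f_i(u)=\theta((1+\theta)/2)^{t-1}$ for each of the
$2^{t-1}$ values of $u$.
\end{proof}

\subsection{Long branches: a recursion for $T_j(i)$ for $i>2j$}

Put $\mu=(1+\theta^2)(1+2\theta^2)/2$. If $\theta\le1/2$ then $\mu\le15/16$.

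\begin{prop}\label{long}
If $\theta\le1/2$ and $i>2j$, then
\[ 0\le T_j(i)-\lambda T_j(i-1)\le2\mu^{\lfloor i/2\rfloor-j}. \]
\end{prop}

\begin{proof}
Let $\ell=\lceil i/2\rceil$, $h=\lfloor i/2\rfloor$ and $t=h-j$, so that
$\ell>j$ and $t\ge0$. Write $u=u_0+2^\ell u_1$ and $x=x_0+2^\ell x_1$, with
$u_0,x_0\in[0,2^\ell)$ and with $u_1,x_1$ taken modulo $2^h$. The condition
$v(u-1)=j$ involves only $u_0$, and it allows $2^{\ell-j-1}$ values.

Fix such a $u_0$. Since $2\ell\ge i$, we have
$(ux)[\ell,h]=u_0x_1+u_1x_0+\lfloor u_0x_0/2^\ell\rfloor$. Hence
\[ f_i(u)=\E_{x_0}\,w(x_0)\,
   g\bigl(u_1x_0+\lfloor u_0x_0/2^\ell\rfloor\bigr), \]
where $w(x_0)=\theta^{D_\ell(x_0,u_0x_0)}$ and
$g(y)=\E_{x_1}\theta^{D_h(x_1,u_0x_1+y)}$. Expand
$g(y)=\sum_{a\bmod2^h}\hat g(a)\psi(ay/2^h)$. Then
$f_i(u)=\sum_{b\bmod2^h}F(b)\psi(bu_1/2^h)$, where
\begin{equation}\label{F}
|F(b)|\le\E_{x_0}\,w(x_0)\,|\hat g(b/x_0)|.
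\end{equation}

The terms with $b$ even add up to the average of $f_i(u)$ and
$f_i(u+2^{i-1})$. Adding $2^{i-1}$ to $u$ changes bit $i-1$ of $ux$ and no
lower bit, so this average is $\frac12(1+\theta)f_{i-1}(u)$. The sum of its
squares over the residues $u$ in~\eqref{energy} is $\lambda T_j(i-1)$.
Parseval's identity therefore gives
\begin{equation}\label{parseval}
T_j(i)-\lambda T_j(i-1)=2^h\sum_{u_0}\ \sum_{b\text{ odd}}|F(b)|^2.
\end{equation}

To bound the right side, put $a'=au_0$. With $x,x'$ independent and uniform
modulo $2^h$, we have
$\hat g(a)=\E\,\theta^{D_h(x,x')}\psi((a'x-ax')/2^h)$. This factors over the
bits as $\prod_{r=1}^h\phi_r$, where
\[ \phi_r=\frac14\left(1+\psi\Bigl(\frac{a'-a}{2^r}\Bigr)
 +\theta\,\psi\Bigl(\frac{a'}{2^r}\Bigr)
 +\theta\,\psi\Bigl(\frac{-a}{2^r}\Bigr)\right). \]
Let $\Gamma(a)=\prod_{r\le j}\phi_r$ and $\Psi(a)=\prod_{r>j}\phi_r$. For
$r\le j$ we have $a'\equiv a\pmod{2^r}$, so that
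$\phi_r=\frac12(1+\theta\cos(2\pi a/2^r))>0$. If $b$ is odd, then $b/x_0$ is
a uniform odd residue modulo $2^h$. We apply the Cauchy--Schwarz inequality
to~\eqref{F} with the weight $\Gamma(b/x_0)$, and sum over $b$, to get
\begin{equation}\label{CS}
\sum_{b\text{ odd}}|F(b)|^2\le
2^{h-1}\cdot\E_{a\text{ odd}}\Gamma(a)\cdot\E_{x_0}w(x_0)^2\cdot
\E_{a\text{ odd}}\Gamma(a)|\Psi(a)|^2.
\end{equation}
We estimate the three means in turn.

Changing bit $r-1$ of $a$ reverses the sign of $\cos(2\pi a/2^r)$ and leaves
$\phi_1,\ldots,\phi_{r-1}$ unchanged. Using this for $r=j,\ldots,2$, we find
that $\E_{a\text{ odd}}\Gamma(a)=(1-\theta)2^{-j}\le2^{-j}$.

Next, subtract the bits of $x_0$ from those of $u_0x_0$ in positions
$j,\ldots,\ell-1$. This gives a vector in $\{0,\pm1\}^{\ell-j}$ with
$D_\ell(x_0,u_0x_0)$ nonzero entries. The vector determines $(u_0-1)x_0$
modulo $2^\ell$, and hence $x_0$ modulo $2^{\ell-j}$. So each vector occurs
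with probability at most $2^{1-(\ell-j)}$, and
\[ \E_{x_0}w(x_0)^2\le2\Bigl(\frac{1+2\theta^2}2\Bigr)^{\ell-j}
   \le2\Bigl(\frac{1+2\theta^2}2\Bigr)^t. \]

The third mean we also average over $u_0$. At the cost of a factor $2$, we
may let $u_0$ range over all residues congruent to $1$ modulo $2^j$. Then
the bits of $a$ and $a'$ in positions $j,\ldots,h-1$ are uniform, and are
independent of each other and of the lower bits. Changing bit $r-1$ of $a$,
of $a'$, or of both, multiplies the four terms of $\phi_r$ by the four
distinct characters of $(\Z/2\Z)^2$. So the average of $|\phi_r|^2$ over
these two bits is $(1+\theta^2)/8$. Using this for $r=h,\ldots,j+1$, we get
\[ \E_{u_0}\E_{a\text{ odd}}\Gamma(a)|\Psi(a)|^2
   \le2\cdot2^{-j}\Bigl(\frac{1+\theta^2}8\Bigr)^t. \]

Substituting these bounds in~\eqref{CS}, we see that~\eqref{parseval} is at
most
\[ 2^{2h+\ell-3j}(\mu/8)^t=2^{\ell-h}\mu^t\le2\mu^t. \qedhere \]
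\end{proof}

\begin{cor}\label{decay}
If $\lambda<1$, then there is $\nu<1$ such that $T_j(i)\ll\nu^{i-j}$ for all
$j<i$. Consequently $\E Z_i=1+\theta^2/(1-\lambda)+O(\nu^{i/2})$.
\end{cor}

\begin{proof}
Lemma~\ref{short} covers $i\le2j$, so let $i>2j$. We have $\theta<1/2$, and
iterating Proposition~\ref{long} gives $T_j(i)\ll\nu_0^{i-2j}$ for any fixed
$\nu_0$ with $\max(\lambda,\sqrt\mu)<\nu_0<1$. Since a node has at most two
children, we also have
$T_j(i)\le2^{i-2j}T_j(2j)\ll2^{i-2j}\lambda^j$. Choose $\varepsilon>0$ with
$\nu_0^{1-\varepsilon}2^\varepsilon<1$. The geometric mean of the two
bounds, with weights $1-\varepsilon$ and $\varepsilon$, proves the first
assertion. The second follows on using Lemma~\ref{short} for $j\ge i/2$.
\end{proof}

\subsection{Conclusion}

We use the following theorem of Bourgain~\cite{Bou}. There is $c_0>0$ such
that, if $r<c_0n$ of the bits in positions $1,\ldots,n-1$ are prescribed,
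then the number of primes below $2^n$ having these bits is
$(1+o(1))2^{n-r}/\ln(2^n)$, uniformly in the positions and their values. We
always prescribe bit $n-1$ to be $1$. It follows that a nonnegative function
of fewer than $c_0n-1$ bits of each of $p$ and $q$, all in positions below
$n-1$, has the same mean for primes as in the $2$-adic model, up to a
uniform factor $1+o(1)$.

Let $T_j^*(i)$ be the analogue of $T_j(i)$ for primes, and let $i\le n-1$
and $t=i-j$. If $t\le j$, then by Lemma~\ref{window}(b) this is the mean of
a function of the bits in positions $[0,t)\cup[j,i)$. If $t>j$, it is the
mean of a function of the bits in positions below $i<2t$. In both cases
\begin{equation}\label{star}
T_j^*(i)=(1+o(1))\,T_j(i)\qquad\text{if }2t<c_0n-1.
\end{equation}

Suppose that $\lambda<1$. By Lemma~\ref{transfer} and
Corollary~\ref{decay}, the pairs $(i,j)$ not covered by~\eqref{star} make an
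exponentially small contribution. As $Z_n\le2Z_{n-1}$, the mean of $Z$ for
primes is asymptotic to
\[ \Bigl(1+\frac{\theta^2}{1-\lambda}\Bigr)n
   =\frac{\delta^2}{4\delta-\delta^2-2}\,n. \]
If $\lambda>1$, take $i=n-1$ and $t=\lfloor\min(c_0,1)n/3\rfloor$. Then
\eqref{star} and Lemma~\ref{short} show that the mean of $Z$ for primes is
$\gg\lambda^t$. This proves Theorem~\ref{mean}.

\section{Proof of Theorems~\ref{two} and~\ref{five}}\label{sec:typ}

\subsection{Outline of the proof}

Each level of the tree involves one new unknown bit. Suppose that the
observations supply more than one bit of information per level. We show
that the next bit of $p$ can then be found by looking ahead $O(\log n)$
positions, once the first $O(\log n)$ bits have been guessed. This yields a
short list that very probably contains $p$. Given the observations, all
candidates are equally likely to be correct, so there cannot be many of
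them. We then verify the information condition for large $e$, and prove the
lower bounds by counting.

\subsection{Preliminaries}

With Section~\ref{sec:noise} in mind, we let each bit pass independently
through a \emph{channel} $W$ with a finite output alphabet. We write
$W(y|c)$ for the probability that the bits of $c$ produce the output $y$,
and $I(W)$ for the mutual information between one uniform input bit and its
output. The \emph{erasure channel}, which reveals a bit with probability
$\delta$, has $I(W)=\delta$.

Let $\cC_h$ be the image of $M$ in $(\Z/2^h\Z)^m$. For a coset $\cA$ of
$\cC_h$, let $I(\cA)$ be the mutual information between a uniform element of
$\cA$ and its output, and put
\[ J_h=\min_\cA I(\cA). \]
We call the pair $(M,W)$ \emph{decodable} if $J_h>h$ for some $h\ge1$. For
$0<\rho\le1$ put
\[ G_h(\rho)=\max_\cA\ \sum_y
   \Bigl(\E_{c\in\cA}W(y|c)^{1/(1+\rho)}\Bigr)^{1+\rho}. \]

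\begin{lem}\label{gallager}
If $(M,W)$ is decodable, then there are $\rho\in(0,1]$ and $\eta>0$ such
that $G_L(\rho)\ll2^{-(\rho+\eta)L}$ for all $L$.
\end{lem}

\begin{proof}
Jensen's inequality gives $G_L\le1$. We claim that $G_{L+L'}\le G_LG_{L'}$.
Split a uniform element of a coset of $\cC_{L+L'}$ into its lower $L$
positions $c_1$ and its upper $L'$ positions $c_2$. Then $c_1$ is uniform in
a coset of $\cC_L$ and, given $c_1$, the part $c_2$ is uniform in a coset of
$\cC_{L'}$. Put $\sigma=1/(1+\rho)$. For each $y_1$, Minkowski's inequality
gives
\[ \sum_{y_2}\Bigl(\E_{c_1}W(y_1|c_1)^\sigma\,
   \E_{c_2|c_1}W(y_2|c_2)^\sigma\Bigr)^{1+\rho}
   \le G_{L'}\Bigl(\E_{c_1}W(y_1|c_1)^\sigma\Bigr)^{1+\rho}, \]
and summing over $y_1$ proves the claim.

Now take $h$ with $J_h>h$. For each coset $\cA$, the logarithm of the sum
defining $G_h$ vanishes at $\rho=0$, and its derivative there is $-I(\cA)$
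(see~\cite{Gal}). There are finitely many cosets, so
$G_h(\rho)\le2^{-(\rho+\eta)h}$ for some small $\rho,\eta>0$. Finally,
$G_L\le G_h^{\lfloor L/h\rfloor}$.
\end{proof}

\subsection{The decodable case: an upper bound for $Z$}

Given $N$ and a residue modulo $2^j$, we extend the residue by one bit as
follows. For each of its $2^L$ lifts modulo $2^{j+L}$, compute the vector
$c'$ of windows $z_r'[j,L]$. Choose a lift that maximizes $W(y|c')$, where
$y$ is the output observed in these windows, and keep its bit $j$.

\begin{prop}\label{onebit}
Let $(M,W)$ be decodable and let $j\ge4L$. When applied to $p$ modulo $2^j$,
this rule returns the wrong bit with probability $O(2^{-\eta L})$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{window} and put $\sigma=1/(1+\rho)$. An
error requires $W(y|c+M(\Delta,s\Delta))\ge W(y|c)$ for some odd $\Delta$.
Since $\sigma+\sigma\rho=1$, the probability of an error given $p$ and $q$
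is at most
\[ \Phi(s,c)=\sum_yW(y|c)^\sigma
 \Bigl(\sum_{\Delta\text{ odd}}W(y|c+M(\Delta,s\Delta))^\sigma\Bigr)^\rho. \]

The variables $s,P,Q$ are independent and uniform, with $s$ odd. By
Lemma~\ref{middle}, the law of $(s,P,Q,R)$ is at most $9$ times the uniform
law. We sum over the possible values of $\kappa$ in Lemma~\ref{window}(a).
For fixed $R$ and $\kappa$, the vector $c$ runs uniformly over a coset of
$\cC_L$ as $P$ and $Q$ vary. Up to a constant factor, it therefore suffices
to bound the mean of $\Phi$ when $c$ is uniform in a coset $\cA$ and is
independent of $s$.

Put $B(y)=\E_{c\in\cA}W(y|c)^\sigma$. For each $c\in\cA$ we have
\[ \E_s\sum_{\Delta\text{ odd}}W(y|c+M(\Delta,s\Delta))^\sigma
 =2^{1-L}\!\!\sum_{\Delta,\Delta'\text{ odd}}\!\!
   W(y|c+M(\Delta,\Delta'))^\sigma\le2^{L+1}B(y). \]
By the concavity of $x^\rho$, the mean of $\Phi$ is at most
$2^{\rho(L+1)}\sum_yB(y)^{1+\rho}$. Lemma~\ref{gallager} completes the
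proof.
\end{proof}

\begin{cor}\label{list}
Let $(M,W)$ be decodable. From $N$ modulo $2^i$ and the outputs in positions
below $i$, one can form a list of at most $2^{5L}$ residues that contains
$p$ modulo $2^i$ with probability $1-O(i2^{-\eta L})$.
\end{cor}

\begin{proof}
If $i\le5L$, list all residues. Otherwise, start from each odd residue
modulo $2^{4L}$, apply the rule for $j=4L,\ldots,i-L$, and list all lifts of
the result modulo $2^i$. Apply Proposition~\ref{onebit} to the run that
starts from the correct residue.
\end{proof}

\begin{prop}\label{upper}
Let $W$ be the erasure channel. For each $A$ there is $C$ such that, for a
random key and large $n$, the probability that $(M,W)$ is decodable and
$Z>n^C$ is at most $n^{-A}$.
\end{prop}

\begin{proof}
Fix a triple for which $(M,W)$ is decodable. In the $2$-adic model, $p$ and
$N$ are independent uniform odd residues modulo $2^i$. Condition on $N$
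modulo $2^i$ and on the positions and values of the revealed bits below $i$.
Then $p$ modulo $2^i$ is uniform among the $Z_i$ candidates. The list of
Corollary~\ref{list} is determined by the same data, so it contains $p$ with
conditional probability at most $2^{5L}/Z_i$. Therefore
\[ \PP\bigl(Z_i>2^{(5+\eta)L}\bigr)\le2^{-\eta L}+O(i2^{-\eta L}). \]
Take $L=\lceil(A+5)\eta^{-1}\log n\rceil$, sum over $i\le n_0$, and apply
Lemma~\ref{transfer}. The remaining levels satisfy $Z_i\le2eZ_{n_0}$.
\end{proof}

\subsection{The case of large $e$: a lower bound for $J_h$}

Let $m=5$ and let $e$ be prime. Reducing~\eqref{key} modulo $e$ gives
$k\equiv-k_pk_q$, so the pair $(k_p,k_q)$ determines $M$.

\begin{prop}\label{largee}
Suppose that $I(W)>1/5$. As $e\to\infty$ through primes, the proportion of
pairs $(k_p,k_q)\in[1,e-1]^2$ for which $(M,W)$ is decodable tends to $1$.
\end{prop}

The proof is a second moment argument of the kind used to approximate the
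output law of a channel (compare~\cite{HV}). Erasing each output with a
fixed probability scales $I(W)$ and cannot increase $J_h$. We may therefore
assume that $1/5<I(W)\le0.21$.

Write $W(y|b)=\pi(y)(1+(-1)^b\omega(y))$ for $b\in\{0,1\}$, where $\pi$ is
the output law of a uniform bit, and put $\xi=\sum_y\pi(y)\omega(y)^2$.
Pinsker's inequality gives $\xi\le(2\ln2)I(W)<0.3$. Let $\pi_\cA$ be the
output law of a uniform element of a coset $\cA$ of $\cC_h$. Each bit of
such an element is uniform, so $I(\cA)$ equals $5hI(W)$ minus the relative
entropy of $\pi_\cA$ with respect to $\pi^{\otimes5h}$. By Jensen's
inequality,
\begin{equation}\label{chi}
I(\cA)\ge5hI(W)-\log\chi(\cA),
\end{equation}
where
\[ \chi(\cA)=\sum_y\frac{\pi_\cA(y)^2}{\pi^{\otimes5h}(y)}
 =\E_{c,c'\in\cA}\prod_r\bigl(1+\xi(-1)^{c_r+c'_r}\bigr), \]
and the product runs over all $5h$ bits. Let $\bar\chi$ be the average of
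$\chi(\cA)$ over all cosets. It depends only on $\alpha,\beta,\gamma$ modulo
$2^h$.

\begin{lem}\label{meanchi}
The average of $\bar\chi$ over all odd $\alpha,\beta,\gamma$ modulo $2^h$ is
at most an absolute constant $C_0$.
\end{lem}

\begin{proof}
For $x$ modulo $2^h$, put
$g(x)=\E_z\prod_{r<h}(1+\xi(-1)^{z_r+(z+x)_r})\ge0$, where $z$ is uniform
modulo $2^h$ and subscripts denote bits. Then
\[ \bar\chi=\E_{x,y}\ g(x)\,g(y)\,g(\gamma(x+y))\,g(\alpha x)\,g(\beta y). \]
The average of $g$ over a residue class modulo $2^b$ is at most $(1+\xi)^b$,
because the factors with $r\ge b$ average to $1$. Set $v(0)=h$. Then the
average of $g$ over the elements of valuation $b$ is at most
$(1+\xi)^{b+1}$.

Partition the pairs $(x,y)$ according to the valuations of $x$, $y$ and
$x+y$. In some order these are $a,a,b$, with $a<b$ or $a=b=h$, and the
corresponding cell has probability at most $2^{-a-b}$. On this cell, the
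product of the last three factors has average at most $(1+\xi)^{2a+b+3}$
over $\alpha,\beta,\gamma$. One of $x,y$ is uniform of valuation $a$, and
given it, the other is uniform in a class modulo $2^{\min(b+1,h)}$. So
$g(x)g(y)$ has average at most $(1+\xi)^{a+b+2}$ on the cell. The total is
at most
\[ 3\sum_{0\le a\le b}2^{-a-b}(1.3)^{3a+2b+5}. \]
This converges, since $1.3^2<2$ and $1.3^5<4$.
\end{proof}

The definition of $J_h$ involves the worst coset, whereas $\bar\chi$ is an
average. The next lemma passes from one to the other. We regard $M$ as a
$5\times2$ matrix.

\begin{lem}\label{blocks}
Suppose that $5hI(W)-\log(3^5\bar\chi)>h$, and that no nonzero row vector
$a\in\Z^5$ with $\|a\|_\infty<2^h$ satisfies $aM=0$. Then $(M,W)$ is
decodable.
\end{lem}

\begin{proof}
Let $H$ be a multiple of $h$. Let $c=Mx+o$ be uniform in a coset $\cA$ of
$\cC_H$, where $x$ is uniform modulo $2^H$. For $t=0,h,\ldots,H-h$, the
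window $c[t,h]$ is, given $x$ modulo $2^t$, uniform in a coset $\cA_t$ of
$\cC_h$. The chain rule for mutual information, applied to the successive
windows of $x$, gives $I(\cA)\ge\sum_t\E\,I(\cA_t)$.

Suppose that $2^t>3e$ and $0<\|a\|_\infty<2^h$. Then $e\,aM$ is a nonzero
integer vector with entries less than $2^{t+h}$ in absolute value. Hence
$aM\not\equiv0\pmod{2^{t+h}}$, and $\E\,\psi(a\cdot c/2^{t+h})=0$. By
Lemma~\ref{fejer}, the window $c[t,h]$ takes each value with probability at
most $3^52^{-5h}$. So $\E\,\chi(\cA_t)\le3^5\bar\chi$, and~\eqref{chi} and
Jensen's inequality give
\[ \E\,I(\cA_t)\ge5hI(W)-\log(3^5\bar\chi). \]
The right side is a fixed number greater than $h$, and the number of
excluded $t$ is bounded independently of $H$ and $\cA$. Thus $J_H>H$ for
large $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{largee}]
In this proof, implied constants are independent of $e$. Given
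$\varepsilon>0$, choose $h$ with $5hI(W)-\log(3^5C_0/\varepsilon)>h$, and
choose $V$ with $3\cdot2^{-V}<\varepsilon$.

Let $S_1,S_2,S_3$ be the intersections of $[1,e-1]$ with three residue
classes modulo $2^{V+h}$. The number of $(k_p,k_q)\in S_1\times S_2$ with
$k\in S_3$ is
\[ |S_1||S_2||S_3|/e+O(e^{3/2}\log e). \]
To see this, expand the indicator function of the progression $S_3$ in
additive characters modulo $e$. The absolute values of the coefficients have
sum $O(\log e)$, and for $b\not\equiv0$ the sum of $\psi(bk_pk_q/e)$ over
$S_1\times S_2$ has modulus at most $(e|S_1||S_2|)^{1/2}$. So the triple
becomes equidistributed modulo $2^{V+h}$.

Outside a proportion $\varepsilon+o(1)$ of the pairs, all three valuations
are less than $V$. Among the remaining pairs, $(\alpha,\beta,\gamma)$
becomes equidistributed on the odd triples modulo $2^h$. By
Lemma~\ref{meanchi} and Markov's inequality, we have
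$\bar\chi\le C_0/\varepsilon$ outside a further proportion
$\varepsilon+o(1)$.

Finally, suppose that $e>2^h$ and that $aM=0$ with $0<\|a\|_\infty<2^h$.
Then $a_4k_p^*\equiv a_3k^*\equiv a_5k_q^*\pmod e$. If $a_3=0$, this forces
$a_4=a_5=0$ and then $a=0$. So $a_3\ne0$, and
\[ k_q\equiv-k/k_p\equiv-2^{v(k)-v(k_p)}a_4/a_3\pmod e. \]
When the valuations are less than $V$, this leaves $O(1)$ values of $k_q$.
Hence Lemma~\ref{blocks} applies to all but a proportion $2\varepsilon+o(1)$
of the pairs.
\end{proof}

\subsection{The case of few revealed bits: a lower bound for $Z$}

For $m=5$, fix $h$ with $2^h\ge2|\cK|$.

\begin{prop}\label{lower}
Suppose that $m=2$ and $2\delta<1$, or that $m=5$ and
$5\delta-\delta^{2h}/h<1$. Then for a random key we have
$\PP(Z<2^{\eta n})\le2^{-\eta n}$ for some $\eta>0$ and all large $n$.
\end{prop}

\begin{proof}
Work in the $2$-adic model at level $i=n_0$, and condition on the set of
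revealed positions. Let $r$ be the number of revealed bits in positions
below $i$. If $m=2$, put $b=0$. If $m=5$, divide the positions below $i$
into $\lfloor i/h\rfloor$ blocks of length $h$ and a remainder, and let $b$
be the number of blocks in which all bits of $z_1$ and $z_4$ are revealed.
By Lemma~\ref{window}(a), the $2h$ bits of $z_1$ and $z_4$ in one block take
at most $|\cK|2^h\le2^{2h-1}$ values.

Consider the map sending $(p,q)$ modulo $2^i$ to $N$ modulo $2^i$ together
with the revealed bits. Its domain has $4^{i-1}$ elements, its image has at
most $2^{i-1+r-b}$, and the fibre through $(p,q)$ has $Z_i$ elements. So for
every $S$, the conditional probability that $Z_i\le S$ is at most
$2^{r-b-i+1}S$. By the hypothesis and Hoeffding's inequality, there is
$\varepsilon>0$ such that $r-b\le(1-2\varepsilon)i$ except with
exponentially small probability. Take $S=2^{\varepsilon i}$ and apply
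Lemma~\ref{transfer}.
\end{proof}

\subsection{Conclusion}\label{sec:concl}

For $m=2$ we have $J_1=2I(W)=2\delta$. Theorem~\ref{two} therefore follows
from Propositions~\ref{upper} and~\ref{lower}.

For $m=5$, the code $\cC_1$ consists of the binary words $(x,y,x+y,x,y)$,
whatever the triple may be. For the erasure channel, $J_1$ is the expected
rank of the revealed linear forms. The forms $x$, $y$ and $x+y$ remain
hidden independently, with probabilities $\theta^2$, $\theta^2$ and
$\theta$, where $\theta=1-\delta$. So the rank is $0$ with probability
$\theta^5$, and is $1$ with probability $2\theta^3+\theta^4-3\theta^5$.
Hence
\[ J_1=2-2\theta^3-\theta^4+\theta^5. \]
This increases with $\delta$, and equals $1.006\ldots$ at $\delta=0.23$.
Proposition~\ref{upper} now gives Theorem~\ref{five}(a).

For a fixed prime $e$, the residue of $p$ modulo $e$ becomes equidistributed
on the classes other than $0$ and $1$ as $n\to\infty$. Since
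$k_p(p-1)\equiv-1\pmod e$, the pair $(k_p,k_q)$ becomes equidistributed on
$[2,e-1]^2$. Part~(b) thus follows from Propositions~\ref{largee}
and~\ref{upper}. Part~(c) follows from Proposition~\ref{lower}, whose
hypothesis holds for $\delta\le1/5$ and, by continuity, slightly beyond.

\section{Reconstructing a key from noisy bits}\label{sec:noise}

Suppose now that each bit is observed through a fixed, known channel $W$
with rational transition probabilities. Disagreement with an observation no
longer excludes a residue, but the decoder of Corollary~\ref{list} is still
available.

\begin{thm}\label{noise}
Let $A,\varepsilon>0$. In each of the following cases there is a
deterministic polynomial time algorithm that factors $N$, with the stated
probability for all large $n$.
\begin{enumerate}
\item[(a)] The two primes are observed and $I(W)>1/2$. The probability is at
least $1-n^{-A}$.
\item[(b)] The full key is observed, $e$ is fixed, and $W$ flips each bit
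with probability $\tau\le0.22$. The probability is at least $1-n^{-A}$.
\item[(c)] The full key is observed, $I(W)>1/5$, and $e$ is a fixed prime
that is large in terms of $W$ and $\varepsilon$. The probability is at least
$1-\varepsilon$.
\end{enumerate}
\end{thm}

For symmetric bit flips, (a) and~(c) allow error rates up to about $0.110$
and $0.243$, which are the capacity bounds of~\cite{PPS}. Henecka, May and
Meurer~\cite{HMM} reached $0.084$ and $0.237$ under a heuristic assumption.
Parts~(a) and~(c) also cover the asymmetric errors considered in~\cite{PPS},
and the mixtures of erasures and errors considered in~\cite{KSI}.

\begin{proof}[Proof of Theorem~\ref{noise}]
Take $L$ to be a large multiple of $\lceil\log n\rceil$. For each triple,
form the list of Corollary~\ref{list} with $i=n_0$, and test whether any
lift of any entry to an $n$-bit integer divides $N$. This takes time
$2^{O(L)}n^{O(1)}$. By Lemma~\ref{transfer}, the probability that $(M,W)$ is
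decodable for the true triple and yet $p$ is missed is $O(n^32^{-\eta L})$.

It remains to check decodability. In~(a) we have $J_1=2I(W)>1$. In~(c) we
use Proposition~\ref{largee} as in Section~\ref{sec:concl}. For~(b), put
$w_r=\tau^r(1-\tau)^{5-r}$. The error pattern lies in the eight cosets of
$\cC_1$ with probabilities
\[ w_0+2w_3+w_4,\qquad w_1+2w_2+w_5,\qquad w_1+w_2+w_3+w_4,\qquad
   2w_2+2w_3, \]
where the third value occurs four times and the fourth twice. If $H$ is the
entropy of this distribution and $H_2$ is the binary entropy function, then
$J_1=2+H-5H_2(\tau)$. At $\tau=0.22$ we have $H>2.802$ and
$5H_2(\tau)<3.801$, so $J_1>1$. The data processing inequality gives the
same conclusion for smaller $\tau$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bou} J.~Bourgain, Prescribing the binary digits of primes, II,
\emph{Israel J. Math.} \textbf{206} (2015), 165--182; arXiv:1307.0398.

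\bibitem{Cop} D.~Coppersmith, Small solutions to polynomial equations, and
low exponent RSA vulnerabilities, \emph{J. Cryptology} \textbf{10} (1997),
233--260.

\bibitem{Gal} R.~G.~Gallager, A simple derivation of the coding theorem and
some applications, \emph{IEEE Trans. Inform. Theory} \textbf{11} (1965),
3--18.

\bibitem{Hal} J.~A.~Halderman et al., Lest we remember: cold boot attacks on
encryption keys, \emph{Proc. 17th USENIX Security Symposium}, 2008.

\bibitem{HV} T.~S.~Han and S.~Verd\'u, Approximation theory of output
statistics, \emph{IEEE Trans. Inform. Theory} \textbf{39} (1993), 752--772.

\bibitem{HMM} W.~Henecka, A.~May and A.~Meurer, Correcting errors in RSA
private keys, \emph{CRYPTO 2010}, Lecture Notes in Comput. Sci. 6223,
Springer, 2010.

\bibitem{HS} N.~Heninger and H.~Shacham, Reconstructing RSA private keys
from random key bits, \emph{CRYPTO 2009}, Lecture Notes in Comput. Sci.
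5677, Springer, 2009; Cryptology ePrint Archive 2008/510.

\bibitem{KSI} N.~Kunihiro, N.~Shinohara and T.~Izu, Recovering RSA secret
keys from noisy key bits with erasures and errors, \emph{PKC 2013}, Lecture
Notes in Comput. Sci. 7778, Springer, 2013.

\bibitem{PPS} K.~G.~Paterson, A.~Polychroniadou and D.~L.~Sibborn, A
coding-theoretic approach to recovering noisy RSA keys, \emph{ASIACRYPT
2012}, Lecture Notes in Comput. Sci. 7658, Springer, 2012.

\end{thebibliography}
\end{document}
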